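# A short proof of the diffusive limit of the Vlasov–Maxwell–Landau system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Jiang obtained global solutions of the two-species Vlasov–Maxwell–Landau system with Coulomb potential, with bounds and decay uniform in the Knudsen number. They deduced the limit to the Navier–Stokes–Fourier–Maxwell system with Ohm's law. We give a short proof of both results. A time-dependent Fourier multiplier defines an algebra whose product constant is $O((1+t)^{-1})$. One energy estimate in this algebra replaces the negative Sobolev estimates, the hierarchy of decay estimates and the interpolation between them. The limit follows from an $L^2$ stability estimate.

## 1. Results

### Setting

Let $x,v\in\mathbb R^3$, $0<\varepsilon\le1$ and $\tau=1+t$. Put
$$M=(2\pi)^{-3/2}e^{-|v|^2/2},\quad \psi=\tfrac12(|v|^2-3),\quad q_0=\mathrm{diag}(1,-1),\quad q_1=(1,-1),\quad q_2=(1,1).$$
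The Landau operator is
$$Q(F,G)=\operatorname{div}_v\big[(\Phi*F)\nabla_vG-(\operatorname{div}\Phi*F)G\big],\qquad \Phi(z)=|z|^{-1}\big(I-|z|^{-2}z\otimes z\big).$$
For $U=(f,E,B)$ with $f=(f_+,f_-)$, define
$$\Gamma_\pm(f,g)=M^{-1/2}Q\big(\sqrt M(f_++f_-),\sqrt Mg_\pm\big),\qquad Lg=-\Gamma(q_2\sqrt M,g)-\Gamma(g,q_2\sqrt M),$$
$$\Lambda(U,g)=-q_0M^{-1/2}(\varepsilon E+v\times B)\cdot\nabla_v(\sqrt Mg),\qquad \mathcal N(U,g)=\Gamma(f,g)+\Lambda(U,g).$$
The arguments of $Q$ are in the standard order [G2], which gives the null space stated in [LJ].

Write $(\cdot,\cdot)$ for $L^2$ pairings, and set $\mathbf v=q_1v\sqrt M$, $n=(f,q_1\sqrt M)$ and $j=\varepsilon^{-1}(f,\mathbf v)$. For $F_\pm=M+\varepsilon\sqrt Mf_\pm$, the scaled Vlasov–Maxwell–Landau system is
$$\begin{gathered}\mathcal L_Uf=\tfrac1\varepsilon E\cdot\mathbf v,\qquad \mathcal L_U:=\partial_t+\tfrac1\varepsilon v\cdot\nabla_x+\tfrac1{\varepsilon^2}L-\tfrac1\varepsilon\mathcal N(U,\cdot),\\ \partial_tE-\nabla\times B=-j,\qquad \partial_tB+\nabla\times E=0,\qquad \operatorname{div}E=n,\qquad \operatorname{div}B=0.\end{gathered}\tag{1}$$
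Initial data always satisfy the two divergence constraints.

The orthogonal projection onto $\ker L$ is
$$Pf=\big[(\rho+u\cdot v+\theta\psi)q_2+\tfrac n2q_1\big]\sqrt M,\qquad f^\perp=f-Pf.$$
Let $|\cdot|_2$ be the $L^2_v$ norm, and let $H_\sigma$ be the space with norm
$$|g|_\sigma^2=\int\Big[\langle v\rangle^{-3}\big(|\nabla_vg|^2+|v\times\nabla_vg|^2\big)+\langle v\rangle^{-1}|g|^2\Big]dv.$$
Its dual norm is $|\cdot|_*$. For a space $Z$ of functions of $x$, the norms $\|\cdot\|_Z$, $\|\cdot\|_{Z,\sigma}$ and $\|\cdot\|_{Z,*}$ use these three norms in $v$. We omit $Z$ when $Z=L^2$. The derivatives $\partial^\alpha$ and the Fourier transform act only in $x$.

Fix an integer $N\ge5$ and real numbers
$$l\ge N,\qquad 0<q<\tfrac18,\qquad 0<\vartheta\le1,\qquad 0<\epsilon_0\le1,\qquad a=\tfrac{1+\epsilon_0}2.$$
Unless indicated otherwise, constants depend only on these parameters. Set
$$w_\alpha=e^{q\tau^{-\vartheta}\langle v\rangle^2}\langle v\rangle^{3(l-|\alpha|)},\qquad g_\alpha=\begin{cases}\partial^\alpha f^\perp,&|\alpha|<N,\\ \varepsilon\tau^{-a/2}\partial^\alpha f,&|\alpha|=N,\end{cases}$$
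$$\mathcal W=\sum_{|\alpha|\le N}\|w_\alpha g_\alpha\|^2,\qquad \mathcal V=\sum_{|\alpha|\le N}\Big(\varepsilon^{-2}\|w_\alpha g_\alpha\|_\sigma^2+\tau^{-1-\vartheta}\|\langle v\rangle w_\alpha g_\alpha\|^2\Big),$$
$$\mathcal D=\varepsilon^{-2}\|f^\perp\|_{H^N,\sigma}^2+\|\nabla Pf\|_{H^{N-1}}^2+\|E\|_{H^{N-1}}^2+\|\nabla B\|_{H^{N-2}}^2.$$
Define $\bar w_\alpha,\bar{\mathcal W},\bar{\mathcal V}$ by replacing $q\tau^{-\vartheta}$ in the exponential by $\frac q2(1+\tau^{-\vartheta})$. Then $\bar w_\alpha\ge w_\alpha$, with equality at $t=0$, and $\bar w_\alpha\ge e^{q\langle v\rangle^2/2}$ for all $t$.

Let $\mathsf V$ be the space with norm $(\|g\|_\sigma^2+\|\langle v\rangle g\|^2)^{1/2}$. A *solution* is a distributional solution of (1) with $(E,B)\in C_tH^N$ and $\bar w_\alpha\partial^\alpha f\in C_tL^2\cap L^2_{t,\rm loc}\mathsf V$ for $|\alpha|\le N$.

**Theorem 1.** *There is $\delta_0>0$, independent of $\varepsilon$, such that if*
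$$Y:=\sum_{|\alpha|\le N}\|w_\alpha(0)\partial^\alpha f_0\|+\|(E_0,B_0)\|_{H^N}+\|U_0\|_{\dot H^{-1/2}}\le\delta_0,$$
*then (1) has a unique global solution. It satisfies*
$$\sup_{t\ge0}\big(\|U\|^2_{\dot H^{-1/2}\cap H^N}+\bar{\mathcal W}\big)+\int_0^\infty(\mathcal D+\bar{\mathcal V})\,dt\lesssim Y^2,\tag{2}$$
$$\|\nabla^kU(t)\|^2_{H^{N-2k-1/2}}\lesssim Y^2\tau^{-k-1/2}\qquad(0\le k\le\tfrac{N-1}2).\tag{3}$$
*Moreover, there is a functional $\mathcal E(t)\sim\|U(t)\|_{H^N}^2$ such that*
$$\frac d{dt}(\mathcal W+\mathcal E)+c(\mathcal D+\mathcal V)\le0.\tag{4}$$

For the limit, let $\mathbf A=q_2(v\otimes v-\frac13|v|^2I)\sqrt M$ and $\mathbf b=q_2v(\psi-1)\sqrt M$. Summing over components, define
$$\nu=\tfrac1{20}(L^{-1}\mathbf A,\mathbf A),\qquad \kappa=\tfrac1{15}(L^{-1}\mathbf b,\mathbf b),\qquad \varsigma=\tfrac13(L^{-1}\mathbf v,\mathbf v).$$
Let $\mathcal P$ be the Leray projection.

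**Theorem 2.** *Suppose that the data $U_{\varepsilon,0}$ satisfy $Y\le\delta_0$ and converge in $L^2$ as $\varepsilon\to0$. Then*
$$V_\varepsilon:=\big(\mathcal Pu_\varepsilon,\ \tfrac35\theta_\varepsilon-\tfrac25\rho_\varepsilon,\ n_\varepsilon,\ E_\varepsilon,\ B_\varepsilon\big)\longrightarrow V=(u,\theta,n,E,B)$$
*in $H^{N-1}$ uniformly for $t\ge0$, and weakly-$\star$ in $L^\infty_tH^N$. The limit is the unique solution in $C_tH^{N-1}\cap L^\infty_tH^N$ of*
$$\begin{gathered}\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\mathsf p=\tfrac12(nE+j\times B),\qquad \operatorname{div}u=0,\\ \partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\qquad j=nu+\varsigma\big(E+u\times B-\tfrac12\nabla n\big),\\ \partial_tE-\nabla\times B=-j,\quad \partial_tB+\nabla\times E=0,\quad \operatorname{div}E=n,\quad \operatorname{div}B=0,\end{gathered}\tag{5}$$
*with $V(0)=\lim V_\varepsilon(0)$. In addition:*

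- *$f_\varepsilon\to f:=[(-\theta+u\cdot v+\theta\psi)q_2+\frac n2q_1]\sqrt M$ weakly-$\star$ in $L^\infty_tH^N_xL^2_v$.*
- *This convergence is weak-$\star$ in $t$ and strong in $H^{N-1}_xL^2_v$: for every $\varphi\in L^1(\mathbb R_+)$, $\|\int\varphi\,(f_\varepsilon-f)\,dt\|_{H^{N-1}}\to0$.*
- *$j_\varepsilon\rightharpoonup j$ and $\varepsilon^{-1}(f_\varepsilon,q_1\psi\sqrt M)\rightharpoonup\frac32n\theta$ in $L^2_tH^N$.*

### Previous work and what is new

For $\varepsilon=1$, global solutions were constructed by Duan [Du], Lei–Zhao [LZ] and Wang [W2]; see also [CDL]. For Boltzmann collisions, diffusive limits are studied in [AS, JL, XZGW, YZ].

For the Landau system, the best result I know is that of Lei and Jiang [LJ, Theorems 1.1 and 1.2]. It assumes $N=2N_0\ge6$, $l\ge N+\frac12$, $q\ll1$ and $0<\vartheta<1$. Theorems 1 and 2 contain it. In their notation,
$$\mathcal W=\mathcal E_{N-1,l}+\varepsilon^2\tau^{-\frac{1+\epsilon_0}2}\sum_{|\alpha|=N}\|w_\alpha\partial^\alpha f\|^2,\qquad \mathcal D=\mathcal D_N,\qquad \mathcal V\gtrsim\mathcal D_{N-1,l},$$
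so (4) is their Lyapunov inequality. Estimate (3) gives their decay of $\|\nabla^kU\|^2_{H^{N_0-k}}$ for $k\le N_0-2$, and also covers $k=N_0-1$.

The proof in [LJ] derives a nonlinear estimate at each derivative level by Gagliardo–Nirenberg and velocity interpolation. It treats negative Sobolev norms separately, needs three families of macroscopic estimates, and obtains decay from nonlinear differential inequalities. The recent one-species work [LXZ] still uses separate energy, decay and negative Sobolev functionals.

The new step here is to do the *nonlinear* estimate in the single norm (9). Its product law has an explicit decaying constant, so all nonlinear terms in the unweighted estimate are bounded by Young's convolution inequality. The weight $\bar w_\alpha$ keeps a Gaussian factor for all time, so large velocities are handled by one cutoff. The decay rates are then read off from the multiplier. We also prove local existence and the passage to the limit, whose details are omitted in [LJ].

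Several ingredients are borrowed:

- Time-dependent Gaussian weights come from [DYZ], their dependence on $\alpha$ from [G2, LJ], and the choice of $g_\alpha$ from [LJ].
- Lemma 3 is a scaled form of the Duan–Strain functional [DS].
- Time-frequency weights are familiar from linear decay theory [Du] and Fourier splitting [Sc]. Time-velocity splitting is used in [SG].
- Acoustic waves are treated as in [DG].

### Facts used without proof

We use the collision invariants, which give $P\Gamma(f,f)=0$, and two classical facts [G1, Lemmas 3 and 5]. For two species, see [G2] or [W1, Lemma 2.1].

- The matrix $\sigma=\Phi*M$ satisfies $z\cdot\sigma z\sim\langle v\rangle^{-3}(|z|^2+|v\times z|^2)$.
- $L$ is symmetric, its kernel is the range of $P$, and $(Lg,g)\gtrsim|g^\perp|_\sigma^2$.

We also use Strichartz's inequality $\|e^{it|\nabla|}h\|_{L^4(\mathbb R^{1+3})}\lesssim\|h\|_{\dot H^{1/2}}$ [St], and Lions' form of the Lax–Milgram theorem, stated in the appendix.

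## 2. Three lemmas

### Velocity estimates

**Lemma 1.** *Let $w=e^{\lambda\langle v\rangle^2}\langle v\rangle^r$ with $0\le\lambda\le q$ and $0\le r\le3l$. Then*

(a) $|w\Gamma(f,g)|_*\lesssim|\langle v\rangle^{-1/2}f|_2\,|wg|_\sigma$;

(b) $|w\Lambda(U,g)|_*\lesssim(|E|+|B|)\,|\langle v\rangle^{3/2}wg|_2$ *and* $|(\Lambda(U,g),w^2g)|\lesssim\varepsilon|E|\,|\langle v\rangle^{1/2}wg|_2^2$;

(c) $|wLg|_*\lesssim|wg|_\sigma$ *and* $(Lg,w^2g)\ge c|wg|_\sigma^2-C|\langle v\rangle^{-1/2}g|_2^2$.

Such bounds are standard [SG, W1]; a direct proof is in the appendix. The first bound in (b) needs no regularity of $g$.

There are two consequences, each valid for both families of weights. First, let $w=w_\alpha$, let $\|U\|_{H^N}$ be small, and suppose $\mathcal L_Ug=R/\varepsilon$. Pairing with $w^2g$ gives
$$\begin{aligned}\frac d{dt}\|wg\|^2&+\frac c{\varepsilon^2}\|wg\|_\sigma^2+c\tau^{-1-\vartheta}\|\langle v\rangle wg\|^2\\&\le\frac C{\varepsilon^2}\|\langle v\rangle^{-1/2}g\|^2+C\|E\|_{L^\infty}\|\langle v\rangle^{1/2}wg\|^2+\frac2\varepsilon(R,w^2g).\end{aligned}\tag{6}$$
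After decreasing $c$, the last term may be replaced by $C\|wR\|_*^2$.

Second, for $|\alpha|\le N$,
$$\|w_\alpha[\partial^\alpha,\mathcal N(U,\cdot)]g\|_*\lesssim\|U\|_{H^N}\sum_{|\beta|<|\alpha|}\|w_\beta\partial^\beta g\|_\sigma.\tag{7}$$
Indeed, the commutator is a sum of terms $\mathcal N(\partial^\gamma U,\partial^{\alpha-\gamma}g)$ with $|\gamma|\ge1$. Apply (a), (b) and $H^{N-|\gamma|}\cdot H^{|\gamma|-1}\subset L^2$, and note that $\langle v\rangle^3w_\alpha\le w_\beta$ when $|\beta|<|\alpha|$.

From now on write $S=\mathcal N(U,f)$. Integration by parts in $v$ gives
$$\varepsilon^{-1}PS=\big[\tfrac12(nE+j\times B)\cdot v+\tfrac\varepsilon3(j\cdot E)\psi\big]q_2\sqrt M.\tag{8}$$

### The multiplier

Let $p=\frac N2+\frac14$, and let $\eta\in(0,1]$ be a constant to be fixed in Section 3. Define
$$m(t,\xi)^2=|\xi|^{-1}\big(\langle\xi\rangle^4+\eta t|\xi|^2\big)^p,\qquad \|g\|_X=\|m\hat g\|.\tag{9}$$
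At $t=0$ this norm is equivalent to that of $\dot H^{-1/2}\cap H^N$. For $0\le b\le p$,
$$m^2\gtrsim\tau^b|\xi|^{2b-1}\langle\xi\rangle^{2N+1-4b}.\tag{10}$$

**Lemma 2.** *Let $Z$ be $X$ or $H^N$. Let $gh$ denote any bounded bilinear map between Hilbert spaces, applied pointwise in $x$. Then*
$$\|\hat g\|_{L^1_\xi}\lesssim\tau^{-1}\|\langle\nabla\rangle^{-1}g\|_X,\tag{11}$$
$$\|gh\|_Z\lesssim\tau^{-1}\big(\|g\|_X\|h\|_Z+\|g\|_Z\|h\|_X\big),\tag{12}$$
$$\|gh\|_Z\lesssim\tau^{p/2}\|g\|_{H^N}\|h\|_{H^N}.\tag{13}$$

*Proof.* Use (10) with $b=2$ on $|\xi|\ge1$. Since $p>2$ and $N\ge5$,
$$\int\frac{\langle\xi\rangle^2}{m^2}\,d\xi\lesssim\int_{|\xi|\le1}\frac{|\xi|\,d\xi}{(1+\tau|\xi|^2)^p}+\tau^{-2}\int_{|\xi|\ge1}|\xi|^{6-2N}d\xi\lesssim\tau^{-2}.$$
Cauchy–Schwarz gives (11).

If $\mu(\xi)\lesssim\mu(\zeta)+\mu(\xi-\zeta)$, Young's inequality gives
$$\|\mu\widehat{gh}\|\lesssim\|\hat g\|_{L^1}\|\mu\hat h\|+\|\mu\hat g\|\|\hat h\|_{L^1}.$$
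Taking $\mu=\langle\xi\rangle^N$ proves (12) for $H^N$. For $X$, take $\mu^2=\tau^p|\xi|^{2p-1}+|\xi|^{2N}$. Then $m^2\sim|\xi|^{-1}+\mu^2$, and $|\xi|^{-1}\le\mu^2$ for $|\xi|\ge\tau^{-1/2}$. The remaining part is
$$\int_{|\xi|\le\tau^{-1/2}}|\xi|^{-1}|\widehat{gh}|^2d\xi\lesssim\tau^{-1}\|g\|^2\|h\|^2\lesssim\tau^{-2}\|g\|_X^2\|h\|_X^2,$$
by (10) with $b=\frac12$. This proves (12). The first inequality in the last display and $\mu^2\lesssim\tau^p\langle\xi\rangle^{2N}$ give (13). ∎

### One frequency

Put $\chi=|\xi|^2\langle\xi\rangle^{-4}$ and
$$d(t,\xi)=\varepsilon^{-2}|\hat f^\perp|_\sigma^2+|\hat n|^2+\frac{|\xi|^2}{\langle\xi\rangle^2}|P\hat f|_2^2+\frac{|\hat E|^2}{\langle\xi\rangle^2}+\chi|\hat B|^2.$$
Since $\mathbf v\perp\ker L$, we have $|\hat j|^2\lesssim d$.

**Lemma 3.** *There is a quadratic form $H\sim|\hat U|^2$ such that, for almost every $\xi$,*
$$\partial_tH+cd\lesssim|\hat S|_*^2+\varepsilon^{-1}|P\hat S|_2|\hat U|.\tag{14}$$

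*Proof.* Drop the hats. In the basic energy identity the terms $E\cdot\bar j$ cancel, so
$$\partial_t|U|^2+c\varepsilon^{-2}|f^\perp|_\sigma^2\lesssim|S|_*^2+\varepsilon^{-1}|PS|_2|U|.\tag{15}$$
Set $\mathsf A=\frac12(f,\mathbf A)$, $\mathsf b=\frac12(f,\mathbf b)$ and $J=\varepsilon j$. These are $O(|f^\perp|_\sigma)$. Set also
$$\mathsf G=i\xi n-2E,\qquad \mathsf R=\langle\xi\rangle\varepsilon^{-1}|f^\perp|_\sigma+|S|_*,\qquad \Xi^2=|\xi|^2|(\rho,u,\theta)|^2+|\mathsf G|^2+\frac{|\xi|^2}{\langle\xi\rangle^2}|B|^2.$$
Taking moments in (1) gives, up to errors $O(\mathsf R)$,
$$\varepsilon\partial_t\rho=-i\xi\cdot u,\qquad \varepsilon\partial_tu=-i\xi(\rho+\theta),\qquad \varepsilon\partial_t\theta=-\tfrac23i\xi\cdot u,$$
$$\varepsilon\partial_t\mathsf A=-i\big(\xi\otimes u+u\otimes\xi-\tfrac23(\xi\cdot u)I\big),\qquad \varepsilon\partial_t\mathsf b=-\tfrac52i\xi\theta,\qquad \varepsilon\partial_tJ=-\mathsf G.$$
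Maxwell's equations give
$$|\mathsf G|^2=(|\xi|^2+4)|n|^2+4|E|^2,\qquad \varepsilon\partial_t\mathsf G=\xi(\xi\cdot J)+2J-2\varepsilon i\xi\times B.$$
Define
$$I_1=\varepsilon\operatorname{Re}\big[\mathsf A:\overline{i\xi\otimes u}+\mathsf b\cdot\overline{i\xi\theta}+J\cdot\overline{\mathsf G}\big],\qquad I_2=\operatorname{Re}\big[\varepsilon u\cdot\overline{i\xi\rho}-\langle\xi\rangle^{-2}E\cdot\overline{i\xi\times B}\big].$$
Up to errors $O(\mathsf R\Xi+\mathsf R^2)$,
$$\partial_tI_1=-|\xi|^2|u|^2-\tfrac13|\xi\cdot u|^2-\tfrac52|\xi|^2|\theta|^2-|\mathsf G|^2,$$
$$\partial_tI_2=-|\xi|^2\big(|\rho|^2+\operatorname{Re}\theta\bar\rho\big)+|\xi\cdot u|^2+\langle\xi\rangle^{-2}\big(|\xi\times E|^2-|\xi|^2|B|^2\big).$$
For a large constant $K$ it follows that $\partial_t(KI_1+I_2)+c\Xi^2\lesssim\mathsf R^2$. Also $|KI_1+I_2|\lesssim\langle\xi\rangle|U|^2$. By (15), the form $H=|U|^2+\delta\langle\xi\rangle^{-2}(KI_1+I_2)$ works for a small constant $\delta$. ∎

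## 3. Proof of Theorem 1

Let $U$ be a local solution, given by Lemma 4 in the appendix. Denote by $e_X,H_X,d_X$ the integrals of $|\hat U|^2,H,d$ against $m^2d\xi$. Denote by $e_N,H_N,d_N$ their integrals against $\langle\xi\rangle^{2N}d\xi$. The subscript $Z$ stands for either choice. Then
$$H_Z\sim e_Z,\qquad e_N\le e_X,\qquad \mathcal D\sim d_N\le d_X.$$

These quantities are well defined. On a bounded time interval, Lemma 1 and (13) give $\int\|S\|_{X,*}^2dt<\infty$. Gronwall's inequality in (14) then bounds $\sup_t|\hat U|^2+\int d\,dt$ by a function integrable against $m^2d\xi$. In particular $H_X$ is continuous. Differential inequalities below hold in the sense of distributions.

In Steps 1 and 2 we assume that $e_X$ is below a small constant.

### Step 1. The unweighted estimates

We claim that
$$H_N'+cd_N\lesssim(\tau^{-2}+d_X+\bar{\mathcal V})e_N,\tag{16}$$
$$H_X'+cd_X\lesssim\tau^{-2}e_X+\bar{\mathcal V}.\tag{17}$$

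Split $f^\perp=f^\flat+f^\sharp$, where $f^\flat=f^\perp\mathbf 1_{\langle v\rangle\le\sqrt\tau}$. Then
$$\tau^{-2}|\langle v\rangle^{3/2}\hat f^\flat|_2^2+\tau^{-1/2}|\hat f^\flat|_2^2\le2|\hat f^\perp|_\sigma^2,\qquad \tau^p\|\langle v\rangle^{3/2}f^\sharp\|_{H^N}^2\lesssim\bar{\mathcal V}.\tag{18}$$
The first bound is immediate. The second holds because $\tau^{p+a}\langle v\rangle^3\lesssim\langle v\rangle^{-1}e^{q\langle v\rangle^2}$ on the support of $f^\sharp$. At order $N$ we also use $|\bar w_\alpha h^\perp|_\sigma\lesssim|\bar w_\alpha h|_\sigma$.

By the first bound in (18),
$$\tau^{-2}\big(\|f\|_{Z,\sigma}^2+\|\langle v\rangle^{3/2}(Pf+f^\flat)\|_Z^2\big)\lesssim\tau^{-2}e_Z+d_Z.$$
Write $S=\Gamma(f,f)+\Lambda(U,Pf+f^\flat)+\Lambda(U,f^\sharp)$ and use Lemma 1 with $w=1$. Apply (12) to the first two terms and (13) to the third:
$$\|S\|_{Z,*}^2\lesssim(\tau^{-2}+d_X)e_Z+e_Xd_Z+e_N\bar{\mathcal V}.$$
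Every term in (8) contains $n$ or $j$. Hence (12) gives
$$\varepsilon^{-1}\|PS\|_Z\sqrt{e_Z}\lesssim\tau^{-1}\sqrt{e_Z}\big(\sqrt{e_Xd_Z}+\sqrt{e_Zd_X}\big)\lesssim(\tau^{-2}+d_X)e_Z+e_Xd_Z.$$
Integrate (14) in $\xi$ and absorb $e_Xd_Z$. This proves (16).

For (17) there is one further term, $\int\partial_t(m^2)H\,d\xi$. From (9),
$$\partial_tm^2\le p\min(\eta\chi,\tau^{-1})\,m^2\le p\sqrt\eta\,\min(\chi,\tau^{-1/2})\,m^2,\qquad \partial_tm^2\le p\,\tau^p\langle\xi\rangle^{2N}.$$
Use the first estimate on $(Pf,E,B)$ and $f^\flat$, and the second on $f^\sharp$. By (18),
$$\int\partial_t(m^2)H\,d\xi\le C\sqrt\eta\,d_X+C\bar{\mathcal V}.$$
Here $C$ is independent of $\eta$, as is the constant $c$ in (14). Fix $\eta$ so that $C\sqrt\eta\le c/2$, and then fix the smallness of $e_X$. This proves (17).

### Step 2. The weighted estimate

We claim that, for both families of weights,
$$\mathcal W'+c\mathcal V\lesssim d_N+\tau^{-2a}e_N+\|E\|_{L^\infty}\sum_{|\alpha|\le N}\|\langle v\rangle^{1/2}w_\alpha g_\alpha\|^2.\tag{19}$$
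We apply (6) to each $g_\alpha$. The first term on its right is $O(d_N)$. Lemma 1 and Sobolev embedding also give
$$\|w_\alpha\mathcal N(\partial^\beta U,\partial^\gamma Pf)\|_*\lesssim\|U\|_{H^N}\|\nabla Pf\|_{H^{N-1}}\lesssim\sqrt{d_N}\qquad(|\beta|+|\gamma|\le N).\tag{20}$$
For $\gamma=0$ this uses $\|Pf\|_{L^\infty}\lesssim\|\nabla Pf\|_{H^1}$.

*The case $|\alpha|<N$.* Subtracting from (1) its projection gives
$$\varepsilon\mathcal L_Uf^\perp=R:=E\cdot\mathbf v+P(v\cdot\nabla_xf)-v\cdot\nabla_xPf+\mathcal N(U,Pf)-PS.$$
By (8) and (20), $\|w_\alpha\partial^\alpha R\|_*^2\lesssim d_N$. By (7), commuting $\partial^\alpha$ with $\mathcal L_U$ adds $O(e_N\mathcal V)$ to the right side of (6).

*The case $|\alpha|=N$.* Here
$$\mathcal L_Ug_\alpha=-\frac a{2\tau}g_\alpha+\tau^{-a/2}[\partial^\alpha,\mathcal N(U,\cdot)]f+\tau^{-a/2}\partial^\alpha E\cdot\mathbf v.$$
The first term has a good sign. The second contributes $O(d_N+e_N\mathcal V)$, by (20) for $Pf$ and (7) for $f^\perp$. Since $q<\frac18$, the function $w_\alpha^2\mathbf v$ decays like a Gaussian. The third term therefore contributes at most
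$$C\tau^{-a}\|\partial^\alpha E\|\,\|\partial^\alpha f\|_\sigma\lesssim\tau^{-2a}e_N+d_N.$$

Summing over $\alpha$ and absorbing $e_N\mathcal V$ proves (19).

### Step 3. Global existence and decay

By (11), $\|E\|_{L^\infty}\lesssim\tau^{-1}\sqrt{d_X}$. Also $\|\langle v\rangle^{1/2}h\|^2\le\|\langle v\rangle h\|\|h\|$ and $\vartheta\le1$. So, for the weights $\bar w_\alpha$, the last term of (19) is $O\big((d_X\bar{\mathcal V}\bar{\mathcal W})^{1/2}\big)$. Thus
$$\bar{\mathcal W}'+c\bar{\mathcal V}\lesssim d_N+\tau^{-2a}e_N+d_X\bar{\mathcal W}.$$
Let $\mathcal T=H_X+K\bar{\mathcal W}+K^2H_N$ with $K$ large. Together with (16) and (17), this gives
$$\mathcal T'+c(d_X+\bar{\mathcal V})\le C\tau^{-2a}\mathcal T+C\mathcal T(d_X+\bar{\mathcal V}).$$
While $\mathcal T$ is small, the last term is absorbed. Since $2a>1$ and $\mathcal T(0)\lesssim Y^2$, Gronwall's inequality and continuity give
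$$\mathcal T(t)+\int_0^t(d_X+\bar{\mathcal V})\,ds\lesssim Y^2\tag{21}$$
throughout the interval of existence, if $\delta_0$ is small.

The norms $y_k$ of Lemma 4 then satisfy $y_2\lesssim Y^2$ and $y_N\lesssim\varepsilon^{-2}\tau^aY^2$. By that lemma the solution is global and unique. Estimate (21) gives (2). Combined with (10) for $b=k+\frac12$, it gives (3).

### Step 4. The Lyapunov inequality

Now use (19) with the weights $w_\alpha$. For $t\ge1$ we have $\langle v\rangle^{3/2}w_\alpha\lesssim\bar w_\alpha$, so
$$\|\langle v\rangle^{1/2}w_\alpha g_\alpha\|^2\le\|\langle v\rangle^{-1/2}w_\alpha g_\alpha\|\,\|\langle v\rangle^{3/2}w_\alpha g_\alpha\|\lesssim Y\sqrt{\mathcal V}.$$
For $t\le1$ the left side is at most $\|\langle v\rangle w_\alpha g_\alpha\|\|w_\alpha g_\alpha\|\lesssim Y\sqrt{\mathcal V}$. Since $\|E\|_{L^\infty}^2\lesssim d_N$, we obtain
$$\mathcal W'+c\mathcal V\lesssim d_N+\tau^{-2a}e_N.$$
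By (21), the function $\omega=\tau^{-2a}+d_X+\bar{\mathcal V}$ has integral $O(1)$. Put
$$\mathcal E=K_2\exp\Big(-K_1\int_0^t\omega\,ds\Big)H_N\sim e_N.$$
For $K_1$ large, (16) gives $\mathcal E'+cK_2(d_N+\omega e_N)\le0$. Taking $K_2$ large proves (4). ∎

## 4. Proof of Theorem 2

Fix $T<\infty$. Constants may now depend on $T$, and we drop the index $\varepsilon$ from $U$ and its moments. Call a family *$k$-negligible* if it has the form $r+\partial_ts$ with
$$r\to0\ \text{ in }L^2(0,T;H^k),\qquad s\to0\ \text{ in }C([0,T];H^{k+2}).$$
By (2), both $\|f^\perp\|_{H^N,\sigma}$ and $\|\langle v\rangle^{3/2}f^\perp\|_{H^{N-1}}$ are $O(\varepsilon)$ in $L^2_t$. Also $\|\langle v\rangle^{1/2}f^\perp\|_{H^{N-1}}$ is bounded.

**Fluxes.** Multiply the kinetic equation by $\varepsilon$ and use Lemma 1. Modulo $\ker L$,
$$\varepsilon^{-1}Lf^\perp=\Gamma(Pf,Pf)-\mathbf A:\nabla u-\mathbf b\cdot\nabla\theta+\big(E+u\times B-\tfrac12\nabla n\big)\cdot\mathbf v-\varepsilon\partial_tf^\perp+r,$$
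where $\|r\|_{H^1,*}=O(\varepsilon)$ in $L^2(0,T)$.

For $g\in\ker L$ we have $\Gamma(g,g)=\frac12L(g^2/\sqrt M)$, with the square taken componentwise [BGL]. To see this, note that the Maxwellians $Me^{sg_\pm/\sqrt M}$ have a common velocity and temperature. The collision operator vanishes on them, and the identity is the coefficient of $s^2$.

For a Schwartz function $\phi\perp\ker L$, Lax–Milgram defines $L^{-1}\phi\in H_\sigma$ with $PL^{-1}\phi=0$. Test the equation with $L^{-1}\phi$ for $\phi=\mathbf A,\mathbf b,\mathbf v$ and $q_1\psi\sqrt M$. The operator $L$ commutes with $O(3)$ and with exchange of the species. Hence, up to $1$-negligible terms,
$$\begin{aligned}\varepsilon^{-1}\mathsf A&=u\otimes u-\tfrac13|u|^2I-\nu\big(\nabla u+\nabla u^{T}-\tfrac23(\operatorname{div}u)I\big),\\ \varepsilon^{-1}\mathsf b&=\tfrac52(u\theta-\kappa\nabla\theta),\\ j&=nu+\varsigma\big(E+u\times B-\tfrac12\nabla n\big),\\ \varepsilon^{-1}(f,q_1\psi\sqrt M)&=\tfrac32n\theta.\end{aligned}\tag{22}$$
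Here $\mathsf A=\frac12(f,\mathbf A)$ and $\mathsf b=\frac12(f,\mathbf b)$, as before.

**Conservation laws.** Put $\Pi=\rho+\theta$ and $\Theta=\theta-\frac25\Pi=\frac35\theta-\frac25\rho$. By (1) and (8),
$$\begin{aligned}\partial_tu+\varepsilon^{-1}\nabla\Pi+\varepsilon^{-1}\operatorname{div}\mathsf A&=\tfrac12(nE+j\times B),\\ \partial_t\Pi+\tfrac53\varepsilon^{-1}\operatorname{div}u+\tfrac23\varepsilon^{-1}\operatorname{div}\mathsf b&=\tfrac\varepsilon3j\cdot E,\\ \partial_t\Theta+\tfrac25\varepsilon^{-1}\operatorname{div}\mathsf b&=\tfrac\varepsilon5j\cdot E,\\ \partial_tn+\operatorname{div}j&=0.\end{aligned}\tag{23}$$

**Acoustic waves.** Let $c_0=\sqrt{5/3}$ and $z=\Pi+ic_0|\nabla|^{-1}\operatorname{div}u$. Then
$$\partial_tz-ic_0\varepsilon^{-1}|\nabla|z=O(1)\quad\text{in }L^2(0,T;H^{N-1}).\tag{24}$$
Strichartz's inequality and Duhamel's formula give $\|z\|_{L^4((0,T)\times\mathbb R^3)}\lesssim\varepsilon^{1/4}$. The same bound holds for $\Pi$ and, by boundedness of the Riesz transforms, for $u-\mathcal Pu$.

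The product of either function with a family bounded in $L^\infty_tH^N$ therefore tends to zero in $L^2_tL^2_x$. By interpolation it tends to zero in $L^2_tH^1$. Moreover, $\nabla\Pi=-\varepsilon\partial_tu+O(\varepsilon)$ is $1$-negligible. So we may replace $(u,\theta)$ by $(\mathcal Pu,\Theta)$ in (22).

If $r+\partial_ts$ is $1$-negligible, its divergence is $0$-negligible. So is its cross product with $B$, because
$$\partial_ts\times B=\partial_t(s\times B)+s\times(\nabla\times E).$$
Substitute (22) in (23) and in Maxwell's equations. We find that $\partial_tV_\varepsilon-\mathcal F(V_\varepsilon)=r_\varepsilon+\partial_ts_\varepsilon$ is $0$-negligible, where
$$\mathcal F(V)=\Big(\nu\Delta u+\mathcal P\big[\tfrac12(nE+j\times B)-\operatorname{div}(u\otimes u)\big],\ \kappa\Delta\theta-\operatorname{div}(u\theta),\ -\operatorname{div}j,\ \nabla\times B-j,\ -\nabla\times E\Big).$$
In this definition $V=(u,\theta,n,E,B)$, and $j$ is given by Ohm's law in (5).

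**Stability.** The map $\mathcal F:H^2\to L^2$ is Lipschitz on bounded sets. Thus $\widetilde V_\varepsilon=V_\varepsilon-s_\varepsilon$ satisfies
$$\partial_t\widetilde V_\varepsilon-\mathcal F(\widetilde V_\varepsilon)\to0\quad\text{in }L^2(0,T;L^2).$$
For $V_1,V_2$ in a bounded subset of $H^2$, with difference $\delta V$, we have
$$(\mathcal F(V_1)-\mathcal F(V_2),\delta V)\le C\|\delta V\|^2.\tag{25}$$
Indeed, the curls cancel and the Laplacians give $-c\|\nabla\delta(u,\theta,n)\|^2$. After integrating the divergences by parts, every other term is bounded by
$$C\|\delta V\|\big(\|\delta V\|+\|\nabla\delta(u,\theta,n)\|\big).$$
For $(j_2\times\delta B,\mathcal P\delta u)$ use Hölder's inequality with exponents $3,2,6$. For the remaining terms use $H^2\subset L^\infty$.

By (25) and Gronwall's inequality, $\widetilde V_\varepsilon$ is Cauchy in $C([0,T];L^2)$, and hence so is $V_\varepsilon$. The uniform decay (3) extends the convergence to $[0,\infty)$. Interpolation with (2) gives uniform convergence in $H^{N-1}$. The limit solves $\partial_tV=\mathcal F(V)$ and inherits the divergence constraints, so it solves (5). Uniqueness follows from (25).

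**The remaining limits.** The differences between $f_\varepsilon$ and the stated limit are linear combinations of $V_\varepsilon-V$, $\Pi$, $u-\mathcal Pu$ and $f^\perp$. All tend to zero in distributions. With (2) and (22), this gives the weak limits.

Finally, let $\varphi\in C_c^\infty(0,\infty)$. By (24), $\int\varphi z\,dt=O(\varepsilon)$ in $\dot H^1$. By (2), it is bounded in $\dot H^{-1/2}\cap H^N$, so it tends to zero in $H^{N-1}$. Since $f^\perp\to0$ in $L^2_tH^{N-1}_xL^2_v$, we get $\|\int\varphi(f_\varepsilon-f)\,dt\|_{H^{N-1}}\to0$. Density and (2) extend this to $\varphi\in L^1$. ∎

## Appendix. Velocity estimates and local existence

### Proof of Lemma 1

By density we may work with smooth functions. We have $\nabla\log(w/\sqrt M)=\varpi v$, where $\varpi=\frac12+2\lambda+r\langle v\rangle^{-2}$ is bounded. Put $G=wg_\pm$ and $\phi=\sqrt M(f_++f_-)$. Integration by parts gives
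$$(\Gamma_\pm(f,g),wh)=-\int\big[(\Phi*\phi)(\nabla G-\varpi vG)-(\operatorname{div}\Phi*\phi)G\big]\cdot(\nabla h+\varpi vh)\,dv,\tag{26}$$
$$(\Lambda_\pm(U,g),wh)=\pm\int G\,(\varepsilon E+v\times B)\cdot(\nabla h+\varpi vh)\,dv.$$
The second formula gives the first bound in (b). Taking $h=G$ gives the other.

For (a), recall that $z\cdot\Phi(y)z=|y\times z|^2|y|^{-3}$. Treating $|v-v_*|\ge1$ and $|v-v_*|\le1$ separately gives the matrix inequality
$$0\le\Phi(v-v_*)\lesssim\langle v_*\rangle^5\big(1+|v-v_*|^{-1}\big)\sigma(v).$$
Normalize $|\langle v\rangle^{-1/2}f|_2=1$. Since $|y|^{-1}\in L^2_{\rm loc}$, we get $\Phi*|\phi|\lesssim\sigma$. Cauchy–Schwarz then bounds the first part of (26) by $C|G|_\sigma|h|_\sigma$.

Since $\operatorname{div}\Phi(y)=-2y|y|^{-3}$, the same splitting gives
$$|\operatorname{div}\Phi*\phi|\lesssim\langle v\rangle^{-2}+\langle v\rangle^{-3}k,\qquad k=\big(|y|^{-2}\mathbf 1_{|y|\le1}\big)*\big(\langle v\rangle^3|\phi|\big).$$
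By $L^{6/5}*L^2\subset L^3$, the function $k$ is bounded in $L^3$. Sobolev's inequality gives $\|\langle v\rangle^{-3/2}G\|_{L^6_v}\lesssim|G|_\sigma$. Therefore $|\langle v\rangle^{3/2}(\operatorname{div}\Phi*\phi)G|_2\lesssim|G|_\sigma$. This proves (a), and the upper bound in (c) follows.

For the lower bound, use $\operatorname{div}\Phi*M=-\sigma v$ and $\operatorname{div}(\sigma v)=8\pi M$ in (26):
$$-(\Gamma_\pm(q_2\sqrt M,g),w^2g_\pm)=2\int\Big[\nabla G\cdot\sigma\nabla G+\big(\varpi(1-\varpi)\,v\cdot\sigma v-4\pi M\big)G^2\Big]dv.$$
Outside a fixed ball, $\varpi(1-\varpi)\ge\frac18$. Also $Mw^2\lesssim\langle v\rangle^{-1}$. So this expression is at least $c|G|_\sigma^2-C|\langle v\rangle^{-1/2}g|_2^2$. By (a), the other part of $L$ contributes $O(|\langle v\rangle^{-1/2}g|_2|wg|_\sigma)$. This proves (c). ∎

### The linear equation

We follow the standard method of [De]. Work on a bounded time interval, with $U$ small in $L^\infty_tH^N$ and $w$ one of the weights $w_\alpha,\bar w_\alpha$. For $G=wg$, the equation $\mathcal L_Ug=R/\varepsilon$ reads
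$$(\partial_t+\mathsf T+\mathsf K)G=wR/\varepsilon,\qquad \mathsf T=\varepsilon^{-1}v\cdot\nabla_x+q_0(E+\varepsilon^{-1}v\times B)\cdot\nabla_v.$$
The operator $\mathsf T$ is skew-symmetric on test functions. By Lemma 1, $\mathsf K:\mathsf V\to\mathsf V'$ is bounded, and it is coercive after adding a constant.

Lions' theorem [Li] states the following. Let a pre-Hilbert space $\mathscr T$ embed continuously in a Hilbert space $\mathscr H$. Let $\mathfrak a$ be bilinear on $\mathscr H\times\mathscr T$, continuous in its first argument, and coercive on $\mathscr T$. Then each continuous linear form on $\mathscr T$ equals $\mathfrak a(G,\cdot)$ for some $G\in\mathscr H$.

Apply it to the weak formulation for $e^{-Ct}G$, with $\mathscr H=L^2_t\mathsf V$ and smooth compactly supported test functions vanishing at the final time. This gives a solution $G\in L^2_t\mathsf V$ whenever $G(t_0)\in L^2$ and $\|wR\|_*\in L^2_t$.

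Any $G\in L^2_t\mathsf V$ with $(\partial_t+\mathsf T)G\in L^2_t\mathsf V'$ lies in $C_tL^2$ and satisfies the energy identity. To see this, multiply by a radial cutoff in $v$ at radius $k$. Its commutator with $\mathsf T$ is $O(\|E\|_{L^\infty}/k)$. For the truncated function the force term is in $L^2$, so mollification in $x$ and $t$ proves the identity. Applied to differences, the identity shows that the truncations are Cauchy in $C_tL^2$. Let $k\to\infty$. This justifies (6) and gives uniqueness for the linear equation.

### Local existence

Put $y_k=\sum_{|\alpha|\le k}\|\bar w_\alpha\partial^\alpha f\|^2$, and let $z_k$ be the same sum with $\|\cdot\|_\sigma$.

**Lemma 4.** *There is $\delta_1>0$, independent of $\varepsilon$ and $t_0$, with the following property. If*
$$\|U(t_0)\|_{H^N}^2+y_2(t_0)\le\delta_1^2,\qquad t_0+y_N(t_0)\le A,$$
*then (1) has a unique solution on $[t_0,t_0+T]$, where $T=T(\varepsilon,A)>0$.*

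*Proof.* Let $T\le1$, and let $C_*$ denote constants depending on $\varepsilon$ and $A$. The closed ball $\mathcal B$ of radius $2\delta_1$ in $L^\infty_tH^N$ is complete for the $L^\infty_tL^2$ metric.

Given $U\in\mathcal B$, solve $\mathcal L_U\tilde f=\varepsilon^{-1}E\cdot\mathbf v$. Then solve Maxwell's equations with the current of $\tilde f$. With the prescribed initial data, this defines $\widetilde U$. The constraints propagate because $\partial_t\tilde n+\operatorname{div}\tilde j=0$.

Apply (6) and (7), justifying each successive $x$-derivative by difference quotients. The term containing $\|E\|_{L^\infty}\langle v\rangle$ is absorbed by the $\langle v\rangle^2$ term, at a cost $C_*\tilde y_k$. For $k\le N$ we get
$$\sup_t\tilde y_k+\int\tilde z_k\,dt\le Ce^{C_*T}\big(y_k(t_0)+C_*T\big).\tag{27}$$
The unweighted energy identity, Lemma 1 with $w=1$ and the algebra property of $H^N$ give
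$$\frac d{dt}\|\widetilde U\|_{H^N}^2\le C_*\big(1+\|\widetilde U\|_{H^N}^2+\|\langle v\rangle^{3/2}\tilde f\|_{H^N}^2\big).$$
The last norm is bounded by (27). Hence $\widetilde U\in\mathcal B$ for small $T$.

For two inputs $U_1,U_2$,
$$\varepsilon\mathcal L_{U_1}(\tilde f_1-\tilde f_2)=R:=(E_1-E_2)\cdot\mathbf v+\mathcal N(U_1-U_2,\tilde f_2).$$
Take $w=\bar w_\alpha$ with $|\alpha|=3$. Lemma 1 and $H^2\subset L^\infty$ give $\|wR\|_*^2\lesssim(1+\tilde z_2)\|U_1-U_2\|^2$, where $\tilde z_2$ refers to $\tilde f_2$. By (6), (27) and Maxwell's energy identity,
$$\sup_t\|\widetilde U_1-\widetilde U_2\|^2\le Ce^{C_*T}(\delta_1^2+C_*T)\sup_t\|U_1-U_2\|^2.$$
The constant $C$ is independent of $\varepsilon$ and $A$. Choose $\delta_1$, and then $T$, so that the map is a contraction. Its fixed point is a solution. By continuity in $H^N$, any other solution lies in $\mathcal B$ for a short time and is a fixed point there. The same difference estimate continues the agreement over the whole interval. ∎
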